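\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\odd}{\operatorname{odd}}

\title{\textbf{Optimized Degree Realization without Prefix Lemmas:\\
A Meta-Theorem for Packing, Domination \& Connectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimized realization problem asks for the best graph with a given degree sequence. Polynomial algorithms are known for a few objectives, most recently minimum dominating set and maximum matching. Each rests on a problem-specific lemma that says where an optimal solution lies in the degree order.

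We give one algorithm for a whole class of problems, including those for which no such lemma is available. A problem in the class asks for a partition of the vertices into colored copies of fixed small graphs, in which every vertex has enough neighbors and non-neighbors of each color. Arbitrary vertex costs, cardinality constraints and a connectivity constraint may be added. Every such problem is solvable in polynomial time over the realizations of a sequence. Examples include maximum $H$-packing for every fixed graph $H$, the weighted versions of ordinary, total, paired, distance and connected domination, and every monadic optimization problem with quantifier prefix $\forall\exists$. The prefix $\forall\exists\exists$ is already NP-hard.

The proof rests on a structural characterization: all the Erd\H{o}s--Gallai type inequalities of a candidate solution can be certified along a single monotone lattice path.
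\end{abstract}

\section{Introduction}

A \emph{realization} of a sequence $d=(d_1,\ldots,d_n)$ is a simple graph on $V=[1,n]=\{1,\dots,n\}$ in which each vertex $v$ has degree $d_v$. The \textsc{Degree Realization} problem is well understood. The inequalities of Erd\H{o}s and Gallai~\cite{EG} decide whether a realization exists, and the algorithm of Havel~\cite{Havel} and Hakimi~\cite{Hakimi} builds one. Realizations of the same sequence, however, can behave differently. For instance, $(2,2,2,2,2,2)$ is realized by a hexagon and by two triangles. Only the first has a perfect matching, and only the second has a triangle factor.

In an \emph{optimized realization} problem we fix a graph optimization problem and look for the realization on which its optimum is best. Rao~\cite{Rao} settled the case of maximum clique, and hence those of independent set and vertex cover. Bar-Noy, Kalinichev, Peleg and Rawitz~\cite{BKPR} recently settled minimum dominating set and maximum matching. These solutions share a plan. A \emph{prefix lemma} moves the solution to the vertices of largest degree, and the few remaining candidates are tested one at a time.

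This plan has a limited reach. A triangle factor covers all vertices, so a prefix lemma says nothing about it. A cheapest dominating set need not consist of vertices of large degree. In bipartite realizations the prefix lemma fails even for unweighted domination~\cite{Biseq}. The question behind this line of work is therefore a general one: \emph{which problems become tractable when the graph may be chosen among the realizations of a sequence?}

\paragraph{Our results.}
We define \emph{local systems}, which combine vertex-disjoint copies of small graphs with lower bounds on the numbers of neighbors and non-neighbors in each color class. For every fixed local system, a realization of minimum cost can be found in polynomial time (Theorem~\ref{thm:main}). This remains true under a connectivity constraint (Theorem~\ref{thm:conn}). In particular, the following problems are polynomial over the realizations of an arbitrary sequence (Section~\ref{sec:apps}).
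\begin{itemize}
\item Maximum $H$-packing, for every fixed $H$. On a given graph, this is NP-hard whenever $H$ has a component with at least three vertices~\cite{KH}.
\item Minimum weight dominating set, together with its total, paired, multiple, distance, Roman and connected variants.
\item Every weighted problem that asks for vertex sets satisfying fixed conditions of the form ``for every $x$ there are at least $m$ vertices $y$ with $\theta(x,y)$'', where $\theta$ is quantifier-free.
\end{itemize}
To our knowledge, no polynomial algorithm was known even for triangle factors or for weighted domination. The theorem also transfers to bi-sequences and to forests.

Section~\ref{sec:hard} shows that the main restrictions are needed. Allowing a second existential quantifier, or pieces of unbounded size, gives NP-hard problems. A second universal quantifier expresses bipartite realizability, for which no polynomial algorithm is known. Our exponent is large and depends on the system, so we do not improve the $O(n^3)$ bounds of~\cite{BKPR} for their two problems. Some such dependence is unavoidable unless $\mathrm{FPT}=\mathrm{W}[1]$.

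The main new tool is the Staircase Lemma (Lemma~\ref{lem:stair}), which takes the place of a prefix lemma. It puts no restriction on where the solution lies. It arranges the feasibility conditions so that they can be checked in one sweep over the degrees, while the solution is being chosen.

\paragraph{Related work.}
Gentner, Henning and Rautenbach~\cite{GHR} proved the prefix lemma for domination. Gould, Jacobson and Lehel~\cite{GJL} proved one for an arbitrary subgraph, which decides whether some realization contains one copy of a fixed graph. Matching numbers were studied in~\cite{BR,EKMT}. Liu and Zeng~\cite{LZ}, confirming a conjecture of Briggs, McDonald and Shan, characterized the sequences that realize one particular labeled clique factor, whose cliques are consecutive in the degree order. Unweighted domination was recently solved for bi-sequences by an interval lemma~\cite{Biseq}, and its total and paired variants were solved for forests by prefix lemmas~\cite{Forest}. Our framework does not cover large cliques and independent sets~\cite{Rao}, or Kundu's theorem on $k$-factors~\cite{Kundu}. For bipartite realizability of a single sequence, see the survey~\cite{SBRao} and the recent subexponential algorithm~\cite{BDR}.

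Several ingredients have precedents. The auxiliary graph of Section~\ref{sec:factor} is a many-color, non-bipartite relative of the flow network of~\cite{BKPR}. The observation that exactly tight Erd\H{o}s--Gallai inequalities are nested underlies Tyshkevich's decomposition~\cite{Tysh}. Counting partially built pieces is a standard device for graphs of bounded clique-width~\cite{EGW}, and merging components by class-preserving switches was used for joint degree matrices~\cite{AGM}. The classification by quantifier prefix is in the spirit of~\cite{GKS}.

\section{Realization with Local Constraints}

We first describe the feasibility of a fixed candidate solution by a system of cut inequalities. We then distribute these inequalities among the points of a staircase, and show that each point can be tested from a constant number of counters. Finally, the search over all candidates is reduced to a shortest path problem.

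\subsection{Local Systems}

A \emph{local system} $\cL$ consists of colors $1,\dots,k$ and finitely many nonempty graphs on disjoint vertex sets, called \emph{tiles}. The vertices of the tiles are called \emph{roles}. Each role $\rho$ has a color $c(\rho)$ and, for every color $b$, two nonnegative integer \emph{demands} $\alpha(\rho,b)$ and $\beta(\rho,b)$.

A \emph{layout} $L$ is a partition of $V$ into \emph{blocks}, together with a bijection from each block to the roles of some tile. A vertex inherits the color and the demands of its role. Let $V_b$ be the set of vertices of color $b$. A graph $G$ on $V$, with arbitrary degrees, \emph{obeys} $L$ if the following properties hold.
\begin{enumerate}
\item[(L1)] Each block induces a copy of its tile, under the given bijection.
\item[(L2)] For every vertex $v$ and color $b$, the vertices of $V_b$ outside the block of $v$ include at least $\alpha(v,b)$ neighbors and at least $\beta(v,b)$ non-neighbors of $v$.
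\end{enumerate}
The layout is \emph{feasible} if some realization of $d$ obeys it.

The input of the problem $\cL$-DR consists of a sequence $d\in[0,n-1]^n$, a cost $w(v,\rho)\in\mathbb Z\cup\{\infty\}$ for each vertex and role, and the number of blocks that must use each tile. The cost of a layout is the sum of the costs of the vertices in their roles. The task is to find a cheapest feasible layout with the prescribed numbers of blocks and a realization that obeys it, or to report that no such layout has finite cost.

\begin{theorem}\label{thm:main}
For every fixed local system $\cL$, the problem $\cL$-DR can be solved in polynomial time.
\end{theorem}

\begin{observation}\label{obs:express}
Theorem~\ref{thm:main} also covers the following features.
\begin{enumerate}
\item[(a)] Tiles that need not be induced.
\item[(b)] Any fixed upward closed condition on the numbers of neighbors and non-neighbors that the vertices of a block have in the color classes, outside the block. In particular, a demand may refer to a union of colors, and may count vertices of the same block.
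\item[(c)] Any polynomial-time condition on the numbers of blocks of the tiles.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), list all supergraphs of the tile on the same roles. For (b), an upward closed subset of $\mathbb N^j$ has finitely many minimal elements by Dickson's lemma; use one copy of the tile for each. For (c), try all the polynomially many vectors of block numbers.
\end{proof}

Let $h$ be the largest order of a tile, and put
\[
M=h+\max_\rho\sum_b\bigl(\alpha(\rho,b)+\beta(\rho,b)\bigr).
\]
If $G$ obeys $L$, let each vertex $v$ select a set $O(v)$ consisting of its block (including $v$) and of exactly the neighbors and non-neighbors required by (L2). Then $|O(v)|\le M$. A pair $uv$ is \emph{reserved} if $u\in O(v)$ or $v\in O(u)$, and \emph{free} otherwise. \emph{Toggling} a pair turns an edge into a non-edge or vice versa. Two facts are immediate.
\begin{enumerate}
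\item[(F1)] After toggling any set of free pairs, $G$ still obeys $L$.
\item[(F2)] For $X,Y\subseteq V$, at most $M(|X|+|Y|)$ ordered pairs in $X\times Y$ are reserved. This count includes the pairs $(v,v)$.
\end{enumerate}

\subsection{Reduction to an $f$-Factor Problem}\label{sec:factor}

Fix a layout $L$. A \emph{cut} is a vector $y\in\{-1,0,1\}^V$. Write
\[
S=\{v: y_v=1\},\qquad R=\{v:y_v\ge0\},\qquad s=|S|,\qquad r=|R|,
\]
and use primed letters for a cut $y'$. In a graph $G$, the \emph{penalty} of a pair of distinct vertices $u,v$ is $\max\{0,y_u+y_v\}$ if it is a non-edge, and $\max\{0,-y_u-y_v\}$ if it is an edge. Equivalently, it is the number of orderings $(u,v)$ of the pair that are \emph{violations}, meaning that
\[
uv\notin E(G),\ u\in S,\ v\in R
\qquad\text{or}\qquad
uv\in E(G),\ u\notin S,\ v\notin R .
\]
Let $\pen(G,y)$ be the total penalty. The sum of $\max\{0,y_u+y_v\}$ over all pairs is $s(r-1)$, so
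\begin{equation}\label{eq:identity}
\sum_v y_v\deg_G(v)=s(r-1)-\pen(G,y).
\end{equation}
Let $\odd(G,y)$ count the vertices $v$ with $y_v=0$ and $\deg_G(v)\not\equiv d_v\pmod 2$. Define
\[
\mu(y)=\min_G \pen(G,y),\qquad
\lambda(y)=\min_G\bigl(\pen(G,y)+\odd(G,y)\bigr),
\]
where $G$ ranges over all graphs obeying $L$, and both values are $\infty$ if there is none. The \emph{slack} of $y$ is
\[
\tau(y)=s(r-1)-\sum_v y_vd_v-\lambda(y).
\]
Note that $\lambda$ depends on $d$ only through the parities of its entries.

\begin{observation}\label{obs:parity}
$\mu(y)\le\lambda(y)\le\mu(y)+2M$.
\end{observation}
\begin{proof}
Let $G$ attain $\mu(y)$, and consider the graph formed by the free pairs inside $\{v:y_v=0\}$. Let $X$ contain one representative of each of its components. All pairs in $X\times X$ are reserved, so $|X|\le2M$ by (F2). For each vertex of wrong parity, toggle the pairs along a path to its representative. These pairs never carry a penalty, and afterwards only representatives can contribute to $\odd$.
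\end{proof}

We use Tutte's $f$-factor theorem~\cite{Tutte} in the following form. Let $f$ be an integer function on the nodes of a multigraph $\hat G$. Then $\hat G$ has a spanning subgraph with degrees $f$ if and only if, for all disjoint node sets $A,B$,
\begin{equation}\label{eq:tutte}
f(A)-f(B)+\sum_{x\in B}\deg_{\hat G-A}(x)\ \ge\ o(A,B).
\end{equation}
Here $o(A,B)$ counts the components $K$ of $\hat G-A-B$ for which $f(K)+e(K,B)$ is odd. An $f$-factor of minimum cost can be found in polynomial time, also when loops are present~\cite{Schrijver}.

\begin{lemma}\label{lem:dual}
The layout $L$ is feasible if and only if $\tau(y)\ge0$ for every cut $y$. Given $L$, one can compute $\lambda(y)$ in polynomial time, and also a realization obeying $L$ if there is one.
\end{lemma}
\begin{proof}
If a realization $G$ obeys $L$, then \eqref{eq:identity} gives
\begin{equation}\label{eq:slack}
\tau(y)=\pen(G,y)-\lambda(y)\ge0 .
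\end{equation}

Let $m(v,b)$ be the number of vertices of $V_b$ outside the block of $v$, minus $\beta(v,b)$. If some $m(v,b)<\alpha(v,b)$, then no graph obeys $L$ and $\tau=-\infty$. Otherwise build a multigraph $\hat G$ with nodes $v$ and $v_b$, for all vertices $v$ and colors $b$. For $u,v$ in different blocks, join $u_{c(v)}$ to $v_{c(u)}$; this edge represents the pair $uv$. Join $v$ to $v_b$ by $m(v,b)-\alpha(v,b)$ parallel edges. With $e_v$ denoting the degree of $v$ in its tile, put
\[
f(v_b)=m(v,b),\qquad f(v)=\sum_b m(v,b)+e_v-d_v .
\]
Up to the choice among parallel edges, the graphs $G$ obeying $L$ correspond to the subgraphs $J\subseteq\hat G$ that have degree $f(v_b)$ at every node $v_b$. Under this correspondence,
\begin{equation}\label{eq:corr}
\deg_J(v)-f(v)=d_v-\deg_G(v).
\end{equation}
Thus the realizations obeying $L$ correspond to the $f$-factors of $\hat G$.

Suppose there is none, and let $A,B$ violate \eqref{eq:tutte}. Let $z$ be $1$ on $B$, $-1$ on $A$ and $0$ on the remaining set $U$ of nodes. Put $y_v=-z_v$ for $v\in V$. Take any $G$ obeying $L$ and the corresponding $J$. Let $g$ be the number of $U$--$B$ edges missing from $J$ plus the number of $U$--$A$ edges in $J$. By \eqref{eq:corr},
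\[
\sum_v y_v(\deg_G(v)-d_v)=\sum_x z_x(\deg_J(x)-f(x))
\le f(A)-f(B)+\sum_{x\in B}\deg_{\hat G-A}(x)-g .
\]
Consider a component $K$ counted by $o(A,B)$ that meets no edge counted by $g$. Its $J$-degrees sum to $e(K,B)$ modulo $2$, so it contains a node with $\deg_J\not\equiv f$. This node is not of the form $v_b$, so it is counted by $\odd(G,y)$. Hence $g+\odd(G,y)\ge o(A,B)$, and
\[
\sum_v y_v(\deg_G(v)-d_v)-\odd(G,y)<0 .
\]
This holds for every $G$ obeying $L$, so $\tau(y)<0$ by \eqref{eq:identity}.

To compute $\lambda(y)$, replace each $f(v)$ by a number of the same parity exceeding $\deg_{\hat G}(v)$, and add that many loops at $v$. Join each $v$ by one edge to a new node, which has $n+1$ loops and target degree $n$ or $n+1$. Every graph obeying $L$ now extends to a factor for one of the two targets, and the new edge at $v$ is used exactly when $\deg_G(v)\not\equiv d_v$. Give that edge cost $1$ if $y_v=0$, and cost $0$ otherwise. The penalty is an affine function of the edges representing pairs. So two minimum cost factor computations give $\lambda(y)$.
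\end{proof}

\subsection{Staircase Lemma}

Two cuts cannot both have small slack if one of them is much larger in both $s$ and $r$.

\begin{lemma}\label{lem:uncross}
Let $L$ be feasible. If $s-s'\ge M+a$ and $r-r'\ge M+b$ with $a,b\ge0$, then
$\tau(y)+\tau(y')\ge ab-5M^2$.
\end{lemma}
\begin{proof}
Let $G$ be a realization obeying $L$, and let $\nu(y)$ be the total penalty of its free pairs. Toggling all free pairs of positive penalty shows that $\mu(y)\le\pen(G,y)-\nu(y)$. By \eqref{eq:slack} and Observation~\ref{obs:parity}, $\tau(y)\ge\nu(y)-2M$. The same holds for $y'$.

Put $X=S\setminus S'$ and $Y=R\setminus R'$. A free ordered pair in $X\times Y$ is a violation for $y$ if it is a non-edge, and a violation for $y'$ if it is an edge. By (F2),
\[
\nu(y)+\nu(y')\ge|X||Y|-M(|X|+|Y|)=(|X|-M)(|Y|-M)-M^2\ge ab-M^2 .
\]
The lemma follows since $M^2+4M\le5M^2$.
\end{proof}

Put $C=2M$, and define
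\[
\varphi(a,b)=
\begin{cases}
ab-C(|a|+|b|), & a\ne b,\\
\max\{0,\ a^2-2C|a|\}, & a=b.
\end{cases}
\]
An integer point $(q,p)$ with $0\le q\le p\le n$ is \emph{good} for $L$ if
\begin{equation}\label{eq:good}
\tau(y)\ \ge\ \varphi(s-q,\,r-p)\qquad\text{for every cut } y .
\end{equation}
The purpose of $\varphi$ is to cancel the term $sr$ of the slack, which will make \eqref{eq:good} easy to test. A \emph{staircase} is a sequence of $n+1$ points that starts at $(0,n)$, moves from $(q,p)$ to $(q+1,p)$ or $(q,p-1)$ at each step, and so ends with $q=p$.

\begin{lemma}[Staircase Lemma]\label{lem:stair}
A layout is feasible if and only if there is a staircase all of whose points are good.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Given a cut, take the point of the staircase with $p-q=r-s$. Then $s-q=r-p$, so \eqref{eq:good} gives $\tau(y)\ge0$. Apply Lemma~\ref{lem:dual}.

$(\Rightarrow)$ Now $\tau\ge0$, so \eqref{eq:good} can fail only where $\varphi>0$. There the two arguments of $\varphi$ have the same sign and exceed $C$ in absolute value. Call $(q,p)$ \emph{low} if for some cut and some $a,b\ge1$,
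\[
s-q=C+a,\qquad r-p=C+b,\qquad \tau(y)<ab-C^2 .
\]
Call it \emph{high} if the same holds with $q-s$ and $p-r$ in place of $s-q$ and $r-p$. A point is good exactly when it is neither low nor high. A low point stays low when a coordinate decreases, and a high point stays high when a coordinate increases.

The point $(0,n)$ is good, since $s\ge0$ and $r\le n$. Let $(q,p)$ be good, with $q<p$. Then $(q+1,p)$ is not low and $(q,p-1)$ is not high. Suppose neither of them is good. Then $(q,p-1)$ is low, with data $y,a,b$, and $(q+1,p)$ is high, with data $y',a',b'$. We get
\[
s-s'=2C-1+a+a'\ge M+a+a',\qquad r-r'=2C-1+b+b'\ge M+b+b' .
\]
Lemma~\ref{lem:uncross} gives $\tau(y)+\tau(y')\ge ab+a'b'-5M^2$. But the choice of $y$ and $y'$ gives $\tau(y)+\tau(y')<ab+a'b'-8M^2$, a contradiction. So the staircase can always be extended.
\end{proof}

\subsection{Testing a Point of the Staircase}

One vertex may serve the demands of many others, so a small change in a cut can change $\mu$ by a large amount. The next lemma identifies two changes that are safe.

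\begin{lemma}\label{lem:exchange}
Suppose some graph obeys $L$, and $y'$ is obtained from $y$ in one of the following ways.
\begin{enumerate}
\item[(i)] The values of two vertices $u,v$ of the same color are exchanged.
\item[(ii)] The value of $v$ is changed to $j$, and the color class of $v$ contains $M$ vertices $x$ with $y_x\le j<y_v$, or $M$ vertices $x$ with $y_x\ge j>y_v$.
\end{enumerate}
Then $\lambda(y)\le\lambda(y')+10M^2$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:parity}, it suffices to prove $\mu(y)\le\mu(y')+8M^2$. Let $G$ attain $\mu(y')$. We modify $G$ and compare its new penalty under $y$ with its old penalty under $y'$. Every penalty of a pair lies in $[0,2]$.

(i) Let $Z=O(u)\cup O(v)$. For every $z\notin Z$, exchange the adjacency status of $uz$ and $vz$. The vertices $u,v$ keep their selections, and every other vertex keeps its number of neighbors of each color outside its block. So the new graph obeys $L$. The total penalty is unchanged except on the at most $4M$ pairs joining $u$ or $v$ to $Z$. The increase is at most $8M$.

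(ii) Assume $j<y_v$. The other case follows by complementing the graph and the tiles, exchanging $\alpha$ with $\beta$, and negating the cuts. Let $A$ consist of the $M$ given vertices, and let $Z$ be the union of the sets $O(x)$ for $x\in A\cup\{v\}$. Then $|Z|\le M(M+1)$.

For each $z\notin Z$ such that $vz$ is a non-edge and $y_v+y_z>0$, make $vz$ an edge. If $v\in O(z)$, then $z$ has lost a selected non-neighbor. In that case choose $x\in A\setminus O(z)$, which exists because $v\in O(z)\setminus A$. The pair $xz$ is free. Make it a non-edge, and let $z$ select $x$ in place of $v$. The new graph obeys $L$.

The new penalty of $vz$ is zero. If a vertex $x$ was chosen, the new penalty of $xz$ is
\[
\max\{0,y_x+y_z\}\le\max\{0,j+y_z\},
\]
and the right side is the old penalty of $vz$. The other pairs $vz$ with $z\notin Z$ do not increase their penalty, because $y_v>j$. The pairs joining $v$ to $Z$ add at most $2M(M+1)\le 8M^2$.
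\end{proof}

Put $W=20M^2$. The \emph{landmarks} of $L$ are the $M$ largest and the $M$ smallest degrees in each color class, counted with multiplicity (all of them, if the class is smaller). Fix a set $I\subseteq[0,n]$ with $|I|\le2kM$, and a point $(q,p)$. An integer in $[0,n]$ is \emph{marked} if it is within distance $W$ of $I\cup\{q,p\}$. A \emph{gap} is a maximal interval of unmarked integers in $[0,n]$. A \emph{zone} is a gap or a single marked integer, so the number of zones is bounded by a constant. A cut is \emph{flat} if $y_u=y_v$ whenever $u$ and $v$ have the same color and their degrees lie in the same gap.

\begin{lemma}\label{lem:flat}
If $I$ contains the landmarks of $L$, then $(q,p)$ is good if and only if \eqref{eq:good} holds for all flat cuts.
\end{lemma}
\begin{proof}
If no graph obeys $L$, then the flat cut $y=0$ violates \eqref{eq:good}. Otherwise, let $y$ minimize $\tau(y)-\varphi(s-q,r-p)$. We show that $y$ is flat. Expanding the definitions gives
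\[
\tau(y)-\varphi(s-q,r-p)=\sum_vd_v-pq+\ell(y)-\lambda(y)+\psi(y),
\]
where
\[
\ell(y)=\sum_{v\in S}(p-1-d_v)+\sum_{v\in R}(q-d_v)
\]
and $\psi(y)$ equals $C(|s-q|+|r-p|)$ minus a quantity in $[0,C^2]$. A change as in Lemma~\ref{lem:exchange} alters each of $s$ and $r$ by at most one, and hence alters $\psi$ by at most $2C+C^2\le8M^2$. By minimality, every such change satisfies
\begin{equation}\label{eq:local}
\ell(y')-\ell(y)\ge-18M^2 .
\end{equation}
For an exchange with $y_u<y_v$, the left side is $-(y_v-y_u)(d_u-d_v)$. Therefore
\begin{equation}\label{eq:mono}
c(u)=c(v)\ \text{ and }\ y_u<y_v\quad\Longrightarrow\quad d_u\le d_v+W .
\end{equation}

Fix a color $b$, and let $X$ be $S\cap V_b$ or $R\cap V_b$. Assume $\emptyset\ne X\ne V_b$. It suffices to find $t\in I\cup\{q,p\}$ such that $X$ contains every vertex of $V_b$ of degree above $t+W$ and none of degree below $t-W$. Indeed, every gap lies entirely in one of these two ranges.

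\smallskip\noindent\textbf{Case 1:} $|X|\ge M$ and $|V_b\setminus X|\ge M$.
If $X=S\cap V_b$, take $t=p$. Lemma~\ref{lem:exchange}(ii) allows us to lower a vertex of $X$ to $0$, or to raise a vertex of $V_b\setminus X$ to $1$. Lowering a vertex of degree below $p-W$ would violate \eqref{eq:local}. So would raising a vertex of degree above $p+W$, because $q\le p$. If $X=R\cap V_b$, take $t=q$. Now we may lower a vertex of $X$ to $-1$, or raise a vertex of $V_b\setminus X$ to $0$. This would violate \eqref{eq:local} for a degree below $q-W$ or above $q+W$, respectively.

\smallskip\noindent\textbf{Case 2:} $|X|<M$ or $|V_b\setminus X|<M$.
Let $t$ be the $|X|$-th largest degree in $V_b$. It is a landmark. If some $u\in V_b\setminus X$ had $d_u>t+W$, then by \eqref{eq:mono} all vertices of $X$ would have degree above $t$, contrary to the choice of $t$. If some $v\in X$ had $d_v<t-W$, then by \eqref{eq:mono} the set $X$ would contain $v$ and also the $|X|$ vertices of largest degree in $V_b$. This is impossible.
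\end{proof}

The \emph{kind} of a block consists of its tile and, for each role, the zone and the parity of the degree of the vertex in that role. The \emph{summary} of $L$ with respect to $(I,q,p)$ lists
\begin{itemize}
\item the number of blocks of each kind, and
\item for each color and gap, the sum of the degrees in that gap of the vertices of that color.
\end{itemize}
A summary consists of a constant number of integers in $[0,n^2]$.

\begin{lemma}\label{lem:test}
From the summary alone, one can decide in polynomial time whether $I$ contains the landmarks of $L$ and $(q,p)$ is good for $L$.
\end{lemma}
\begin{proof}
The summary gives the number of vertices of each color in each zone, and every element of $I$ is a zone. This decides the first condition. By Lemma~\ref{lem:flat}, it remains to examine the flat cuts. Describe such a cut by the number of blocks of each kind that carry each pattern of values on their roles. There are polynomially many descriptions, and flatness can be read from them. A description determines $s$ and $r$. By flatness, it determines $\sum_vy_vd_v$ from the recorded sums. It also determines the layout, the parities and the cut up to renaming the vertices. Hence it determines $\lambda(y)$, which we compute by Lemma~\ref{lem:dual}.
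\end{proof}

\subsection{Reduction to Shortest Path}

We now choose the layout and its staircase together, placing vertices from the two ends of the degree range inwards. Fix $I$. A gap is \emph{open} if it lies between $q$ and $p$. A \emph{draft} at $(q,p)$ consists of the following.
\begin{itemize}
\item A family of copies of tiles, with the prescribed multiplicities and $n$ positions in total.
\item A placement, in distinct positions, of exactly those vertices whose degrees are not in open gaps.
\item For each vacant position, a label naming an open gap and a parity.
\item For each color and open gap, a \emph{promised sum} in $[0,n^2]$.
\end{itemize}
The summary of a draft is defined as for a layout, using the labels and the promised sums for the open gaps. Its cost is the total cost of the placed vertices.

\paragraph{Step 1: Moves.}
Consider a step from $(q,p)$ to $(q+1,p)$; the other step is symmetric. The only integer that can become unmarked is $q-W$. It then belongs to a gap that is not open, and the summary is updated by merging counters. The only integer that can become marked is $t=q+1+W$. If $t$ lies in $[0,n]$ and was unmarked, then $t<p$, and $t$ is the least element of an open gap $\Gamma$. In that case a \emph{move} does the following.
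\begin{enumerate}
\item Place all vertices of degree $t$ in vacant positions labeled with $\Gamma$ and the parity of $t$.
\item For each of them, subtract $t$ from the promised sum of its color and $\Gamma$. The sums must stay nonnegative.
\item Replace $\Gamma$ by $\Gamma\setminus\{t\}$. If this set is empty, require that no vacant position refers to it and that its promised sums are zero.
\end{enumerate}
Otherwise the move places no vertex.

Describe a move by recording, for each kind and each set of roles, the number of blocks of that kind in which exactly these roles are filled. There are polynomially many descriptions. The old summary and the description determine whether the move is legal, and determine the new summary. The cheapest move with a given description is found by a minimum cost assignment of the vertices of degree $t$ to the roles being filled. Its cost does not depend on the vertices placed earlier.

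\paragraph{Step 2: The search graph.}
Create a node for every tuple $(I,q,p,\text{summary})$ that passes the test of Lemma~\ref{lem:test}. Create an arc for every legal move description between two nodes, with the cost of the cheapest such move. Add a source, with an arc to every node at $(0,n)$ that is the summary of a draft. The cost of this arc is that of the cheapest such draft. At $(0,n)$ all gaps are open, so this is again an assignment problem. The resulting digraph is acyclic and can be built in polynomial time.

\paragraph{Step 3: The output.}
Find a cheapest path from the source to a node with $q=p$. Perform its moves to obtain a layout, and compute a realization by Lemma~\ref{lem:dual}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a feasible layout with the prescribed numbers of blocks. Take $I$ to be its set of landmarks, and take a good staircase from Lemma~\ref{lem:stair}. At each point, erase the vertices with degrees in open gaps, and record their true gaps, parities and sums. This gives a sequence of drafts connected by legal moves. Their summaries pass the test, so there is a path of cost at most that of $L$.

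Conversely, consider a path. Every draft with the summary of a node can perform every move leaving that node, at the stated cost. So the path yields a sequence of drafts. When $q=p$ there is no open gap, so the last draft is a layout $L$, and its cost is that of the path. Every open gap has been exhausted by the moves, so all labels and promised sums have been honored. Hence, at each point of the staircase, the summary of $L$ is the one recorded in the node. All these points are therefore good for $L$, and $L$ is feasible by Lemma~\ref{lem:stair}.
\end{proof}

\section{Realization with a Connectivity Constraint}

Designate some colors as \emph{network colors}, and some of these as \emph{root colors}. In a layout, let $N$ be the set of vertices with network colors, and call the vertices with root colors \emph{roots}. A solution $(L,G)$ is \emph{rooted} if every component of $G[N]$ contains a root. If exactly one root is prescribed, this says that $G[N]$ is connected.

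\begin{theorem}\label{thm:conn}
Fix a local system in which the network roles of each tile induce a connected or empty graph. Then a cheapest rooted solution of $\cL$-DR can be found in polynomial time.
\end{theorem}

A \emph{cluster} is a nonempty intersection of a block with $N$. Every cluster is connected. Give each cluster a label in $\mathbb Z_3$, and refine the colors of its vertices by this label. An edge of $G[N]$ is \emph{loose} if it joins different blocks. Its \emph{type} is the unordered pair of refined colors of its ends.

Let $uv$ and $u'v'$ be loose edges, where $u,u'$ have the same refined color and so do $v,v'$. Suppose $uv'$ and $u'v$ are non-edges, each joining different blocks. A \emph{switch} replaces the first two pairs by the last two. It preserves the number of neighbors of each refined color that any vertex has outside its block. In particular, the graph remains a realization obeying $L$.

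For a set $\cT$ of types and an integer $D$, consider the following properties.
\begin{enumerate}
\item[(C1)] Every cluster without a root has a loose edge, of a type in $\cT$, to a cluster whose label is smaller by one modulo $3$.
\item[(C2)] Every type in $\cT$ occurs on a loose edge with an end at distance at most $D$ from a root in $G[N]$.
\end{enumerate}
Switches preserve (C1).

\begin{lemma}\label{lem:merge}
A solution satisfying (C1) and (C2) can be made rooted by at most $n$ switches, which can be found in polynomial time.
\end{lemma}
\begin{proof}
We maintain the weaker form of (C2) that every type in $\cT$ occurs in a component with a root. Let $K$ be a component without a root, and let each of its clusters choose an edge as in (C1). Because of the labels, no edge is chosen twice. There are thus as many chosen edges as clusters, so some chosen edge $uv$ lies on a cycle of $K$. Take an edge $u'v'$ of the same type in a component $K'$ with a root. Every cluster lies within one component, so the two edges can be switched. Since $K-uv$ is connected, the switch merges $K$ and $K'$, and no type is lost.
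\end{proof}

\begin{lemma}\label{lem:short}
There is a constant $D=D(k,h)$ with the following property. For every rooted solution $(L,G)$, there are labels, a set $\cT$ and a solution $(L,G')$ satisfying (C1) and (C2).
\end{lemma}
\begin{proof}
Contract the clusters, and label each by its distance from the clusters containing roots, modulo $3$. Let $\cT$ be the set of all types present. Then (C1) holds.

Consider pairs $(G',Z)$, where $G'$ is reachable from $G$ by switches, and $Z$ is a subgraph of $G'[N]$ that has a root in every component and a loose edge of every type in $\cT$. One such pair is $(G,G[N])$. Choose a pair minimizing $|V(Z)|+|E(Z)|$. It suffices to bound $|V(Z)|$ by a constant.

Fix one edge of each type in $Z$. By minimality, $Z$ is the union of these edges and a forest made of paths from their ends to roots. Call a vertex \emph{special} if it is an end of one of these paths or has degree at least three in the forest. There are at most $8|\cT|$ special vertices, and they cut the forest into at most $8|\cT|$ paths. Let $P$ be one of these, with more than one edge. It contains no fixed edge, and its inner vertices have degree two in $Z$. It has no chord in $G'$, since a chord would give a smaller $Z$.

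Among any $h$ consecutive edges of $P$, one is loose. If $P$ is long enough in terms of $k$ and $h$, then it has $2h+2$ loose edges with the same ordered pair of refined colors, read along $P$. Let $uv$ be the first, and consider the later ones $u'v'$. For at most two of them, $u'$ is $v$ or the successor of $v$. For at most $2h-2$ others, $v'$ is in the block of $u$ or $u'$ is in the block of $v$. Choose one that is not excluded. As $P$ has no chord, $uv$ and $u'v'$ can be switched. Replacing the subpath from $u$ to $v'$ by the new edge $uv'$ makes $Z$ smaller, a contradiction. So $P$ has bounded length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Try each of the constantly many sets $\cT$. Add to the color of each network vertex its label and a \emph{depth} in $[0,D]\cup\{\infty\}$. Only roots may have depth $0$, and a vertex of depth $i\in[1,D]$ demands a network neighbor of depth $i-1$. Property (C1) is an upward closed condition on a block. For (C2), introduce roles of finite depth that demand loose edges of specified types, and require each type in $\cT$ to be demanded by some vertex. By Observation~\ref{obs:express} and Theorem~\ref{thm:main}, we can find a cheapest solution satisfying (C1) and (C2). By Lemma~\ref{lem:short}, the best of these over all $\cT$ costs no more than any rooted solution. Lemma~\ref{lem:merge} makes it rooted at the same cost.
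\end{proof}

\section{Realization with Packings and Dominating Sets}\label{sec:apps}

Throughout this section we use Observation~\ref{obs:express} freely.

\begin{corollary}\label{cor:pack}
For every fixed graph $H$, one can find in polynomial time a realization with the largest number of vertex-disjoint copies of $H$, or with such copies covering the largest vertex weight. For every fixed $h$, given $d$ and a graph whose components have at most $h$ vertices, one can decide in polynomial time whether some realization of $d$ contains that graph.
\end{corollary}
\begin{proof}
Use non-induced tiles and no demands. For the first claim, take the tiles $H$ and $K_1$, and give negative costs to the roles of $H$. For the second, pad the graph with isolated vertices, take all connected graphs on at most $h$ vertices as tiles, and prescribe their multiplicities.
\end{proof}

\begin{corollary}\label{cor:logic}
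Fix a formula $\bigwedge_i\forall x\,\exists^{\ge m_i}y\ \theta_i(x,y)$, where each $\theta_i$ is quantifier-free and may use adjacency, equality and membership in sets $X_1,\dots,X_j$. Given $d$ and a cost for each vertex and membership pattern, one can find in polynomial time a realization and sets $X_1,\dots,X_j$ that satisfy the formula at minimum cost, if they exist.
\end{corollary}
\begin{proof}
Use one-vertex tiles, with the membership patterns as colors. Once the color of $x$ is fixed, the truth of $\theta_i(x,y)$ for $y\ne x$ depends only on the color of $y$ and on whether $xy$ is an edge. So the requirement at $x$ is upward closed in its numbers of neighbors and non-neighbors of each color.
\end{proof}

\begin{corollary}
Fix $j$. Over the realizations of a given sequence, the following can be minimized in polynomial time for arbitrary vertex weights: dominating set, total dominating set, $j$-tuple dominating set, distance-$j$ dominating set, Roman dominating function, paired dominating set and connected dominating set. One can also decide in polynomial time whether some realization has $j$ disjoint dominating sets.
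\end{corollary}
\begin{proof}
The first five problems and the last claim are instances of Corollary~\ref{cor:logic}. For example, for distance domination use colors $0,\dots,j$, and let each vertex of color $i>0$ demand a neighbor of color $i-1$. For paired domination use a tile $K_2$ of color $1$, and a tile $K_1$ of color $2$ that demands a neighbor of color $1$. For connected domination apply Theorem~\ref{thm:conn}, with the dominating set as $N$ and a single root.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} also holds for the bipartite realizations of a bi-sequence. If all tiles are connected, it also holds for the forest realizations of a sequence.
\end{corollary}
\begin{proof}
Let the bi-sequence have sides $A$ and $B$ with equal degree sums. Add $|A|-1$ to each degree in $A$. In any realization of the resulting sequence, $2e(A)-2e(B)=|A|(|A|-1)$, so $A$ is a clique and $B$ is independent. These realizations are thus exactly the bipartite realizations with a clique added on $A$. Split the roles and colors by side, and enforce the sides by infinite costs. Then exchange edges with non-edges, and $\alpha$ with $\beta$, within side $A$.

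For forests, let $\sum_vd_v=2(n-j)$. A realization is a forest if and only if it has at most $j$ components. Apply Theorem~\ref{thm:conn} with $N=V$, allowing any vertex to be a root and prescribing $j$ roots.
\end{proof}

\section{Limits of the Meta-Theorem}\label{sec:hard}

Bipartiteness is expressed by a formula with prefix $\forall\forall$, or by allowing upper bounds in (L2). Either extension would therefore include bipartite realizability of a single sequence. Three other extensions are provably hard.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item[(a)] The problem of Corollary~\ref{cor:logic} is NP-hard for some fixed formula with prefix $\forall\exists\exists$.
\item[(b)] The second problem of Corollary~\ref{cor:pack} is NP-complete if the components have unbounded size.
\item[(c)] If $\cL$ is part of the input, then $\cL$-DR is $\mathrm W[1]$-hard when parameterized by the size of $\cL$, even for one-vertex tiles and demands at most one.
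\end{enumerate}
\end{theorem}
\begin{proof}
(a) We reduce from \textsc{3-Partition}, which is strongly NP-hard~\cite{GJ}. The input has sizes $a_1,\dots,a_{3m}\ge2$ with sum $mT$, each strictly between $T/4$ and $T/2$. Create an \emph{item} of degree $a_i$ for each $i$, then $m$ \emph{bins} of degree $T$, and $\sum_i(a_i-1)$ \emph{units} of degree $2$. Use costs to force these three classes. The formula says that every unit forms a triangle with some item and some bin.

Given a partition, join item $i$ to its bin, and join $a_i-1$ units to both. This is a realization satisfying the formula. Conversely, in such a realization an item adjacent to a unit is also adjacent to a bin. So item $i$ is adjacent to at most $a_i-1$ units. Counting the units forces equality for every $i$. Hence each item has exactly one adjacent bin, and all its units are adjacent to that bin. The sizes of the items at any bin therefore sum to at most $T$, and so to exactly $T$.

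(b) The sequence with $j$ entries $n-1$ and $n-j$ entries $j$ has a unique realization: a clique of size $j$ joined completely to an independent set. An $n$-vertex graph is a subgraph of it if and only if it has a vertex cover of size $j$.

(c) Bin packing with unary sizes is $\mathrm W[1]$-hard when parameterized by the number $j$ of bins~\cite{JKMS}. By adding items of size one, assume that the sizes sum to $jT$, where $T$ is the capacity. Represent an item of size $a$ by a vertex of degree $a$, which may take any color in $[1,j]$. Add $jT$ vertices of degree one and color $j+1$. For each $b\in[1,j]$, force $T$ of them to take a role that demands a neighbor of color $b$. A layout is feasible exactly when the items of each color have total size $T$. Trying all vectors of block numbers is unnecessary: add isolated vertices, which may take any color in $[1,j]$, so that each of these colors can be prescribed to have as many vertices as there are items.
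\end{proof}

\end{document}
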